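# Coexistence and Gravity-Driven First Order Transitions in Holographic Multi-Band Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically $N$ charged scalars in anti-de Sitter space, with full back reaction and no direct interaction, near the point where all bands condense together. For any $N$, any distinct masses and any strength of the back reaction, the quartic matrix of the Landau free energy is shown to be a positive definite Gram matrix minus a matrix of rank one. At fixed entropy and charge it follows that all $2^N-1$ superconducting phases occur, including the one with $N$ coexisting orders. At fixed temperature and chemical potential the same holds when one explicit number is below one. We prove that this number can exceed one, so that gravity alone produces a first order transition between superconducting states. This happens in AdS$_4$ with sufficiently many bands. It also happens for two bands in sufficiently high dimension, where the system jumps directly between the two single-order phases. We also obtain a correction to the known numerical two-band phase diagram.

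## 1 Introduction

Gauge/gravity duality describes a superconducting transition as the growth of charged scalar hair on a black brane [1]. When several scalars couple to one gauge field, they compete for the same charge. Basu et al. [2] found in the probe limit that two such orders can nevertheless coexist.

Cai, Li, Li and Wang [3] formulated the model with $N$ bands and full back reaction. They solved it numerically for $N=2$ and $(m_1^2,m_2^2)=(0,-2)$, and found five superconducting phases, three of them with thermodynamically favored coexistence. All their transitions were continuous, and they concluded that gravity makes coexistence easier. They asked whether other masses could give a first order transition between the single-order phases, and left $N>2$ for later work.

First order transitions have since been found numerically after adding a direct coupling between the scalars [4], a vector order [5] or an attractive self-interaction [6]. A recent back-reacted study of two uncoupled scalars in five dimensions again found coexistence with continuous onsets [7]. The closest analytic results concern a single scalar. In the probe limit they include the Ginzburg–Landau expansion [8] and a proof that the nodeless condensate minimizes the free energy [9]. With back reaction they include a rigorous bifurcation theorem [10] and near-critical perturbation theory [11].

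Here we treat the minimal back-reacted model for every $N$. We work near a *multicritical point*, where all bands have the same critical temperature, and compare all static homogeneous solutions close to the normal phase. We derive the Landau matrix exactly and show that it has at most one negative eigenvalue. A single number $\Xi$ decides whether that eigenvalue is present.

If $\Xi<1$, as is always the case at weak back reaction, every subset of the bands occurs as a phase and all transitions are continuous. At fixed entropy and charge this holds for every strength of the back reaction. We then construct two families with $\Xi>1$ and a nonzero latent heat. The first has many bands in AdS$_4$, and so lies within the model of [3]. The second has two bands in high dimension, and realizes there the direct transition that [3] asked about. To our knowledge these are the first examples of a first order transition between black branes in this model with no added interaction.

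Section 2 sets up the model. Section 3 derives the Landau matrix and its consequences. Section 4 revisits the two-band phase diagram and constructs the two families. Section 5 states what remains open, and the appendix proves a completeness property used in section 4.

## 2 The Holographic Model

In $n+2\ge4$ bulk dimensions, with $16\pi G=L=1$, the action is

$$S=\int d^{n+2}x\sqrt{-g}\Big[\mathcal R+n(n+1)-\tfrac14F^2-\sum_{k=1}^N\big(|\nabla\psi_k-ie_kA\psi_k|^2+m_k^2|\psi_k|^2\big)\Big].\tag{1}$$

The model of [3] has $n=2$. We write $d=n+1$ and $\beta=d/n$. The masses are distinct and satisfy $m_k^2>-d^2/4$, and the dual operators have dimensions $\Delta_k=d/2+\sqrt{d^2/4+m_k^2}$.

### 2.1 The ansatz and equations of motion

We take real $\psi_k(z)$ and

$$ds^2=\frac1{z^2}\Big(-he^{-2v}dt^2+\frac{dz^2}{h}+e^{2v/n}d\vec x^{\,2}\Big),\qquad A=e^{-v}\phi\,dt.\tag{2}$$

In this gauge $\xi=z^{-d}/d$ measures space-time volume. Its additive constant is used to put the horizon at $z=1$. With $P=z^{-2d}h$, $Y=z^{-n}\phi$ and $\theta=\partial_\xi(v-n\ln z)$, the reduced Lagrangian is

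$$\theta P_\xi-\beta P\theta^2+\tfrac12(Y_\xi-\theta Y)^2+nd-\sum_k\Big(P\psi_{k,\xi}^2+m_k^2\psi_k^2-\frac{e_k^2Y^2}{P}\psi_k^2\Big).\tag{3}$$

With a prime denoting $d/dz$, its equations of motion are

$$(z^{-n}h\psi_k')'+z^{-n}\Big(\frac{e_k^2\phi^2}{h}-\frac{m_k^2}{z^2}\Big)\psi_k=0,\tag{4}$$

$$\begin{aligned}
v'&=-z^nG, & G'&=\beta z^nG^2+\textstyle\sum_k\tau_k,\\
\phi'&=-z^nG\phi-z^{n-2}e^{-v}E,\qquad & E'&=-e^v\textstyle\sum_kj_k,\\
h'&=-z^n\big(C+2\beta hG+e^{-v}\phi E\big),
\end{aligned}\tag{5}$$

where

$$\tau_k=z^{-n}\Big(\psi_k'^2+\frac{e_k^2\phi^2}{h^2}\psi_k^2\Big),\qquad j_k=2z^{-n}\frac{e_k^2\phi}{h}\psi_k^2 .\tag{6}$$

The function $E$ is the electric flux, and $\rho=E(0)$ is the charge density. The constant $C$ is the Noether charge of shifts of $v$ [12]. The remaining Einstein equation says that the conserved energy of (3) vanishes, which follows from the boundary conditions at $z=0$.

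### 2.2 Boundary conditions

We impose

$$v(0)=0,\quad h(0)=1,\quad\phi(0)=\mu,\quad h(1)=\phi(1)=0,\quad C=4\pi Te^{v(1)}.\tag{7}$$

The entropy density is $s=4\pi e^{v(1)}$, so $C=Ts$. The scalars lie in the space $\mathcal D$ defined by $\int_0^1z^{-n}[(1-z)\psi'^2+z^{-2}\psi^2]dz<\infty$. This excludes both a source and a singularity at the horizon.

After scaling its horizon radius to one, the normal phase has $v=0$ and

$$\begin{gathered}
h=1-z^d-\varepsilon z^d(1-z^{n-1}),\qquad \phi=\mu(1-z^{n-1}),\\
\varepsilon=\frac{n-1}{2n}\mu^2,\qquad\rho=(n-1)\mu,\qquad C=d-(n-1)\varepsilon>0.
\end{gathered}\tag{8}$$

On this solution $W\equiv z^2\phi^2/h\le2$. Indeed, $h-z^2\phi^2/2$ vanishes at $z=1$ and has derivative $-Cz^n-z\phi^2<0$.

On any background, the threshold for the squared charge of band $k$ is

$$Q_k=\min_{\psi\in\mathcal D}\frac{\int z^{-n}(h\psi'^2+m_k^2z^{-2}\psi^2)\,dz}{\int z^{-n}\phi^2h^{-1}\psi^2\,dz}.\tag{9}$$

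The band is unstable when $e_k^2>Q_k$. A multicritical point is a normal solution with $e_k^2=Q_k>0$ for all $k$. For given masses these points are labeled by $\varepsilon$, which measures the back reaction.

Increasing $\varepsilon$ lowers $h$, raises $\phi^2$ and lowers $T/\mu$. On the normal branch we therefore have

$$a_k\equiv(\partial Q_k/\partial T)_\mu>0.$$

We will also use Hardy's inequality in the variable $\xi-1/d$. For a constant $c_0>0$ it gives

$$h\ge c_0(1-z^d)^2\quad\Longrightarrow\quad\int z^{-n}h\psi'^2dz\ge\frac{c_0d^2}{4}\int z^{-n-2}\psi^2dz.\tag{10}$$

## 3 Thermodynamics and Phase Transition

### 3.1 Thermodynamics

Let $(h,\phi)$ satisfy (7) and be $C^1$-close to a multicritical background. By Hardy's inequality near $z=0$, the numerator of (9) is coercive on $\mathcal D$ up to a compact term. Thus $Q_k$ is a simple isolated eigenvalue. It depends smoothly on $(h,\phi)$, and so does its positive eigenfunction $\hat\psi_k$, normalized so that the denominator of (9) is one.

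Now insert $\psi_k=\sqrt{p_k}\,\hat\psi_k$ and $e_k^2=Q_k$ in (5). The sources (6) become linear in $p=(p_1,\dots,p_N)$. They are smooth functions of $(h,\phi)$ with values in $L^1$, since the once-integrated equation (4) controls $\hat\psi_k'$ near the horizon.

At $p=0$, the linearization of (5) and (7) is a system of ordinary differential equations with six free constants and six conditions. We show in section 3.2 that it has no kernel. The implicit function theorem then gives a unique nearby solution, smooth in $(p,T,\mu)$.

The on-shell action is stationary under variations of the fields. Along this family the grand potential therefore obeys $d\Omega=-s\,dT-\rho\,d\mu-\sum_kp_k\,dQ_k$. For a theory with given charges $e_k$, define

$$\mathcal F=\Omega+\sum_k(Q_k-e_k^2)p_k,\qquad d\mathcal F=-s\,dT-\rho\,d\mu+\sum_k(Q_k-e_k^2)\,dp_k.\tag{11}$$

The nearby solutions of that theory are exactly the points $p\ge0$ with $p_k\,\partial_{p_k}\mathcal F=0$ for each $k$. At these points $\mathcal F=\Omega$, so $\mathcal F$ is an exact Landau function.

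By an *equilibrium state* we mean a minimum of $\mathcal F$ on a small fixed simplex $\{p_k\ge0,\ \sum p_k\le p_{\max}\}$. In every case below the minima avoid the outer face. They are then the solutions of lowest free energy near the normal phase.

### 3.2 The Landau matrix

We now compute $B_{kl}=\partial^2\mathcal F/\partial p_k\partial p_l=\partial Q_k/\partial p_l$ at the multicritical point. For a pair of functions $U=(G,J)$, set

$$K(z)=\int_0^zz^nG\,dz,\qquad H=z^2\phi G+\rho K-J,\qquad\mathcal K(U)=K(1),$$

$$\langle U,\tilde U\rangle=\int_0^1\big[z^n(2\beta h-z^2\phi^2)G\tilde G+z^{n-2}H\tilde H\big]dz.\tag{12}$$

This is an inner product because $W\le2<2\beta$.

Let $\Pi$ be the plane of constant pairs, and let $U_*\in\Pi$ represent the restriction of $\mathcal K$ to $\Pi$. Put $\kappa=C\|U_*\|^2$. Let $U_k$ be a primitive of $(\tau_k,j_k)$ evaluated on $\hat\psi_k$, and let $\bar U_k$ be its component orthogonal to $\Pi$. The Gram matrix

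$$\Gamma_{kl}=\langle\bar U_k,\bar U_l\rangle$$

is positive definite, because the $\tau_k\sim z^{2\Delta_k-n-2}$ are linearly independent.

Linearize (5) at fixed $\mu$, writing $\delta v=-K$ and $\delta E=-J$. Then $U=(G,J)$ equals $\sum_k\delta p_k\bar U_k$ plus an element of $\Pi$, and

$$\delta\phi'=-z^{n-2}H,\qquad\delta h'=-z^n\big[\delta C+2\beta hG+\phi(H-z^2\phi G)+\rho\,\delta\phi\big].\tag{13}$$

Both $\delta h$ and $\delta\phi$ vanish at the two ends. For any pair $\tilde U$ we therefore have $\int z^n\tilde G\,\delta\phi\,dz=\int z^{n-2}\tilde KH\,dz$. Integrating by parts and using (13) gives

$$\int_0^1(\tilde G'\delta h-\tilde J'\delta\phi)\,dz=\langle\tilde U,U\rangle+\mathcal K(\tilde U)\,\delta C.\tag{14}$$

For $\tilde U\in\Pi$ the left side is zero, so $U=\sum_k\delta p_k\bar U_k-\delta C\,U_*$. For $\tilde U=\bar U_k$ the left side is the first variation of (9). Together with the last condition in (7), this yields

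$$\delta Q_k=\sum_l\Gamma_{kl}\,\delta p_l+\mathcal K(\bar U_k)\,\delta C,\qquad\frac{\delta T}{T}=(1-\kappa)\frac{\delta C}{C}+\sum_l\mathcal K(\bar U_l)\,\delta p_l.\tag{15}$$

The normal branch with horizon radius $r_h$ and the same $\mu$ has $4\pi T=d\,r_h-(n-1)\varepsilon/r_h$ and $s=4\pi r_h^n$. Applying (15) to it, we find

$$\kappa=\frac{nC}{nC+d+(n-1)\varepsilon}<1.\tag{16}$$

Hence $\delta p=\delta T=0$ forces $\delta C=0$, $U=0$ and $\delta h=\delta\phi=0$. This is the absence of a kernel used above.

Eliminating $\delta C$ from (15) gives our basic formula,

$$\boxed{B_{kl}=\Gamma_{kl}-\frac{C}{1-\kappa}\mathcal K(\bar U_k)\mathcal K(\bar U_l)=\Gamma_{kl}-\frac{a_ka_l}{\chi}},\qquad\chi=\frac sT+\Big(\frac{\partial s}{\partial T}\Big)_\mu,\tag{17}$$

where $\chi$ is evaluated in the normal phase. Define

$$\Xi=a^{\mathsf T}\Gamma^{-1}a/\chi.\tag{18}$$

Then $B$ is positive definite for $\Xi<1$. For $\Xi>1$ it is invertible and has exactly one negative eigenvalue.

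Rescaling the modes changes neither $\Xi$ nor the signs of the entries of $B$. When taking limits we will use the first form of (17) with $\psi_k(1)=1$.

### 3.3 Superconducting phase transition

The following alternative extends the tetracritical/bicritical distinction of two-order Landau theory [13].

*If $\Xi<1$, the equilibrium state near the multicritical point is unique and depends continuously on $T$ and the charges. Every subset of the bands is the condensed set in an open region of parameters.*

Uniqueness and continuity hold because $\mathcal F$ is strictly convex in $p$. To realize a given subset, choose a small $p$ with that support. Set $e_k^2=Q_k(p)$ on the subset, and take $e_k^2$ slightly below $Q_k(p)$ for the other bands. Then $p$ is the minimum, and its support survives small changes of the parameters.

*For fixed $N$, masses and dimension, $\Xi\to0$ as $\varepsilon\to0$.*

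In this limit the modes and $\mu^2Q_k$ tend to their probe values. By (6), $\mu\bar U_k\to(0,J_k^0)$. The $J_k^0$ are linearly independent because their derivatives behave as $z^{2\Delta_k-n}$. So $\mu^2\Gamma$ has a positive definite limit, while $\mu\mathcal K(\bar U_k)\to0$ and $1-\kappa\to1/d$.

*Among homogeneous states at fixed $(s,\rho)$, the conclusions stated for $\Xi<1$ hold at every multicritical point. At fixed $(T,\rho)$ they hold whenever $(n+1)Ts\ge n\mu\rho$.*

To see this, Legendre transform $\mathcal F$. At $p=0$, $Q_k$ depends only on $T/\mu$, so its gradient in $(T,\mu)$ is $a_kw$ with $w=(1,-T/\mu)$. Let $\mathcal X$ be the positive definite susceptibility matrix of the normal phase. Transforming both variables adds to $B$ the matrix

$$(w^{\mathsf T}\mathcal X^{-1}w)\,aa^{\mathsf T}\ \ge\ aa^{\mathsf T}/\partial_Ts\ \ge\ aa^{\mathsf T}/\chi .$$

The new Hessian is therefore at least $\Gamma$. Transforming only $\mu$ adds $aa^{\mathsf T}T^2/(\mu^2\partial_\mu\rho)$. Scale invariance gives $\mu^2\partial_\mu\rho=T^2\partial_Ts+n(\mu\rho-Ts)$, which is at most $T^2\chi$ under the stated condition. In AdS$_4$ that condition reads $T/\mu\ge1/(\pi\sqrt{11})$, independently of $N$ and the masses.

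*If $\Xi>1$ and all $B_{kl}>0$, there is an open set of charges, accumulating at the multicritical values, for which cooling at fixed $\mu$ produces a transition between two superconducting states with nonzero latent heat. For $N=2$ these are the two single-order phases.*

Let $T_0$ be the multicritical temperature. Choose the simplex, and then an interval $I=[T_0-\eta,T_0+\eta]$, so small that the following hold.

1. The Hessian of $\mathcal F$ is invertible and indefinite, and has positive entries. For charges close to critical, the minima then avoid the outer face.
2. $C$ increases with $T$ and decreases with each $p_k$. The latter follows from $\partial s/\partial p_k=-\partial_TQ_k<0$.
3. Two members of the family with equal $C$ and $p\ne\tilde p$ satisfy $(Q-\tilde Q)\cdot(p-\tilde p)>0$. This follows from (15) and $\Gamma>0$.

Take a small $p^0$ with all components positive, and set $e_k^2=Q_k(p^0,T_0)$. These charges fill an open set. The state $(p^0,T_0)$ is a saddle of $\mathcal F$; call its Noether charge $C^0$. If $p^0$ is small enough, the minimum at $T_0+\eta$ is $p=0$ and has $C>C^0$, while every state at $T_0-\eta$ has $C<C^0$.

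Any minimum $p$ satisfies $(Q-e^2)\cdot(p-p^0)\le0$. If it had $C=C^0$, properties 2 and 3 would make it equal to the saddle, which is impossible. The temperatures admitting a minimum with $C>C^0$, and those admitting one with $C<C^0$, are thus two nonempty closed sets covering $I$. They must intersect. At a common temperature, two minima have the same free energy and different entropies.

Neither minimum is the normal phase. If $p=0$ is a minimum, then $Q_k(0)\ge e_k^2$ for all $k$, and property 1 makes it the only one. For $N=2$ the minima lie on the axes, because the Hessian is indefinite. Since $\mathcal F$ is strictly convex along each axis, there is one minimum on each.

## 4 Parameter Space and Phase Diagram

### 4.1 The two-band diagram

Following [3], let Phase-I and Phase-II contain only $\psi_1$ and only $\psi_2$, respectively. Define

$$D_1=B_{22}a_1-B_{12}a_2,\qquad D_2=B_{11}a_2-B_{12}a_1.$$

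Along Phase-II, $Q_2$ is constant, so $\delta Q_1=-D_1\,\delta p_2/a_2$. Along Phase-I, likewise, $\delta Q_2=-D_2\,\delta p_1/a_1$. The rank-one term of (17) cancels in $D_1$ and $D_2$. For all masses and any back reaction we therefore have

$$a_1D_1+a_2D_2=\det\Gamma\;a^{\mathsf T}\Gamma^{-1}a>0.\tag{19}$$

So along at least one single-order branch, the threshold of the other order initially falls.

Ref. [3] finds numerically that the threshold of $\psi_1$ rises along Phase-II for $e_2>e_2^{\rm critical}\simeq1.762$. Taking this as input, $D_1\le0$ at $e_2^{\rm critical}$. By (19), $D_2>0$ there and for somewhat smaller $e_2$.

For those couplings, take $e_1$ just above its multicritical value. Then $\psi_1$ condenses first, and Phase-I becomes unstable to $\psi_2$ at small amplitude. The diagram of [3] assigns this region to Phase-I. The region in which $\psi_2$ follows $\psi_1$ must instead continue across the vertical line $e_2=e_2^{\rm critical}$.

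### 4.2 Many bands in four dimensions

*Let $n=2$ and $\delta>0$. For every sufficiently large $N$ there is a multicritical point with $0<e_k<\delta$ and $|m_k^2+3/2|<\delta$ at which all $B_{kl}>0$ and $\Xi>1$.*

By section 3.3, this gives a first order transition in AdS$_4$. The construction uses the near-extremal AdS$_2$ throat, whose instability is discussed in [1,14].

**A decay estimate.** Suppose $\psi>0$ is regular at $X=0$, has $\psi(0)=1$, and solves

$$\big(bX(1+X)\psi_X\big)_X+V\psi=0,\qquad|b(X)-1|\le\delta_0,\quad|V(X)-\tfrac14|\le\delta_0 .\tag{20}$$

The function $\eta=-bX(1+X)\psi_X/\psi$ obeys $\eta_X=V+\eta^2/[bX(1+X)]$ and $\eta(0)=0$. Hence $\eta\ge(\frac14-\delta_0)X$. Inserting this once more gives $\eta\ge(\frac5{16}-O(\delta_0))X-\ln(1+X)$. For small enough $\delta_0$, integrating this bound and then (20) yields

$$\psi=O\big((1+X)^{-3/10}\big),\qquad\psi_X=O\big((1+X)^{-13/10}\big),\tag{21}$$

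with absolute constants.

**The extremal limit.** Fix distinct small charges $e_k>0$ and let $\varepsilon\to3$. Put $c=C/6$ and $1-z=cX$. Then

$$h=(1-z)\big[Cz^3+(1-z)(1+2z+3z^2)\big]\ge\tfrac23(1-z^3)^2 .$$

At fixed $X$ we have $h/c^2\to6X(1+X)$ and $W\to2X/(1+X)$. Choose the masses by

$$-m_k^2=\inf_{\psi}\frac{\int(z^{-2}h\psi'^2-e_k^2Wz^{-4}\psi^2)\,dz}{\int z^{-4}\psi^2dz}.$$

By (10) and $W\le2$, this is at least $\frac32-2e_k^2$. The bound is approached as $c\to0$, as one sees from trial functions $X^{-1/2}$ cut off slowly on a long range of large $X$. The infimum is then below the bottom $9/4$ of the essential spectrum, so a positive mode attains it. We obtain multicritical points with distinct masses $m_k^2\to2e_k^2-\frac32$.

On bounded ranges of $X$, each mode converges to the regular solution of

$$\big(X(1+X)\psi_X\big)_X+\Big(\frac14-\frac q{1+X}\Big)\psi=0,\qquad\psi(0)=1,\quad q=\frac{e_k^2}3.\tag{22}$$

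For a fixed $z_0$ near one, (21) applies on $z\ge z_0$. On $z\le z_0$ the source-free solution $z^{\Delta_k}(1+\dots)$ has a nonzero limit, and by (21) the mode is $O(c^{3/10})$ times this solution.

Choosing $U_k(0)=0$, we get $cG=O((1+X)^{-8/5})$ and $H=O((1+X)^{-3/5})$ on the whole interval. These bounds justify dominated convergence in (12). The limits are $cG\to\hat G$ and $H\to\sqrt{12}\,\hat H$, where

$$\hat G=\int_X^\infty\Big(\psi_X^2+\frac{q\psi^2}{(1+X)^2}\Big)dX,\qquad\hat H=\int_X^\infty\Big(X\psi_X^2-\frac{q\psi^2}{(1+X)^2}\Big)dX.\tag{23}$$

The norm of $U_k/\sqrt C$ concentrates at the horizon, while unit vectors in $\Pi$ remain bounded functions. Hence $\|U_k-\bar U_k\|=o(\sqrt C)$. Since $\|U_*\|^2=\kappa/C$, we also have $\mathcal K(U_k-\bar U_k)\to0$. Finally $\kappa\to0$ by (16), and (17) becomes

$$\frac{B_{kl}}{C}\to\int_0^\infty\big[X(X+3)\hat G_k\hat G_l+2\hat H_k\hat H_l\big]dX-\int_0^\infty\hat G_k\,dX\int_0^\infty\hat G_l\,dX.$$

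Now put $y=1/(1+X)$ and

$$\sigma=y(1-y),\quad\ell=-\ln y,\quad\lambda=q+\tfrac14,\quad\psi=\sqrt y\,u_\lambda,\quad g_\lambda=\hat G/y^2,\quad f_\lambda=2\hat H/y.$$

In the rest of this subsection a prime means $d/dy$. Equation (22) becomes Legendre's equation $Lu_\lambda\equiv(\sigma u_\lambda')'=\lambda u_\lambda$, with $u_\lambda(1)=1$. The limit of $B_{kl}/C$ is $\mathcal B(\lambda_k,\lambda_l)$, where

$$\mathcal B(\lambda,\tilde\lambda)=\int_0^1\big(\omega g_\lambda g_{\tilde\lambda}+\tfrac12f_\lambda f_{\tilde\lambda}\big)dy-\int_0^1g_\lambda\,dy\int_0^1g_{\tilde\lambda}\,dy,\qquad\omega=(1-y)(1+2y).\tag{24}$$

Both $u_\lambda$ and $\sigma u_\lambda'$ are entire in $\lambda$ and are $O(1+\ell)$, locally uniformly in $\lambda$. So $g_\lambda$ and $f_\lambda$ are $O((1+\ell)^2)$, and are entire with values in $L^2(0,1)$.

We need two identities. The first is checked by differentiating and using (22):

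$$\hat G+2\hat H=X(1+X)\psi_X^2+\Big(\frac14-\frac q{1+X}\Big)\psi^2.\tag{25}$$

For the second, let $\Phi=y(2g_\lambda-f_\lambda')=2(1+X)[\hat G+\hat H+(1+X)\hat H_X]$. Equation (22) gives $\Phi_X=2(\hat G+\hat H)+(1+X)\psi\psi_X$. Then (25) gives $(X\Phi_X)_X=\hat G$, that is,

$$L\Phi=g_\lambda.\tag{26}$$

**The entries are positive.** Take $q=0$ and let $\hat K=\int_X^\infty\hat G\,dX$. Then $\hat H=X\hat G+\hat K$, and integration by parts gives

$$\mathcal B(\tfrac14,\tfrac14)=\int_0^\infty\big[3X(1+X)\hat G^2+4\hat K^2\big]dX-\hat K(0)^2.$$

Since $0<\psi\le1$, equation (22) gives $|\psi_X|\le\frac14$. Hence $\hat G\ge\hat G(0)-X/16$ and $\hat K(0)\ge8\hat G(0)^2$. By (25), $\hat G(0)+2\hat K(0)=\frac14$. Together these imply $\hat G(0)<\frac1{10}$ and $\hat K(0)>\frac3{40}$.

Convexity gives $\hat K\ge\hat K(0)-X\hat G(0)$, so

$$4\int_0^\infty\hat K^2dX\ge\frac{4\hat K(0)^3}{3\hat G(0)}>\hat K(0)^2.$$

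By continuity, $\mathcal B(\lambda,\tilde\lambda)>0$ for all $\lambda,\tilde\lambda$ near $\frac14$.

**There is a negative direction.** Suppose, to the contrary, that the kernel $\mathcal B$ is positive semidefinite on some interval of $\lambda$. Then $\int g\,dy$ is a functional of norm at most one on the span of the pairs $(g_\lambda,f_\lambda)$, in the norm defined by the first term of (24). By the Riesz theorem there are $\zeta_1,\zeta_2$ with

$$\int_0^1g_\lambda\,dy=\int_0^1(\zeta_1g_\lambda+\zeta_2f_\lambda)\,dy,\qquad\int_0^1\Big(\frac{\zeta_1^2}{\omega}+2\zeta_2^2\Big)dy\le1.\tag{27}$$

By analyticity the equality holds for all complex $\lambda$.

Near $\lambda=0$ we have $u_\lambda=1+\lambda\ell+O(\lambda^2)$. Equations (23) and (25) then give $g_\lambda=O(\lambda^2)$ and $f_\lambda=\frac12+\lambda(\ell-1)+O(\lambda^2)$. Thus $\zeta_2$ is orthogonal to $1$ and $\ell$. Define

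$$\alpha=\int_0^y\zeta_2\,dy,\qquad\sigma\gamma'=\int_0^y\frac\alpha y\,dy,\qquad\gamma(0)=0,$$

so that $\alpha=yL\gamma$. By orthogonality, $\alpha$ and $\sigma\gamma'$ vanish at $y=1$. Near $y=0$, the functions $\alpha$, $\sigma\gamma'$ and $\gamma$ are $O(\sqrt y)$.

We may therefore integrate by parts without boundary terms. Using (26),

$$\int_0^1 f_\lambda\alpha'\,dy=\int_0^1(\Phi L\gamma-2g_\lambda\alpha)\,dy=\int_0^1 g_\lambda(\gamma-2\alpha)\,dy.$$

So $\Theta=1-\gamma+2\alpha-\zeta_1$ is orthogonal to every $g_\lambda$. By (27) and the Cauchy–Schwarz inequality, $\int_y^1|\Theta|\,dy=O(1-y)$. The appendix shows that these two facts force $\Theta=0$.

It follows that $\zeta_1=1-\gamma+2\alpha$ is continuous. Since $\omega$ has a simple zero at $y=1$, finiteness of the norm in (27) requires $\gamma(1)=1$. Integrating by parts twice,

$$1=\gamma(1)=\int_0^1\frac\alpha y\big[\ell+\ln(1-y)\big]dy=\int_0^1\zeta_2\Big(\frac{\ell^2}2+\sum_{j\ge1}\frac{y^j}{j^2}\Big)dy.$$

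In $L^2(0,1)$, the distance from $\ell^2/2$ to the span of $1$ and $\ell$ is $1$. The distance from $y^j$ to that span is $j^2/[(j+1)^2\sqrt{2j+1}]$. Therefore

$$1\le\|\zeta_2\|\Big(1+\frac{\pi^2/6-1}{\sqrt3}\Big)<\frac{1.38}{\sqrt2}<1,$$

a contradiction.

Every interval just above $\frac14$ thus contains finitely many distinct $\lambda_k$ for which the matrix $\mathcal B(\lambda_k,\lambda_l)$ has a negative eigenvalue. Adding more values preserves this. If the interval is short, all entries are positive. For $\varepsilon$ close enough to $3$, the matrix $B$ inherits both properties, which proves the statement.

### 4.3 Two bands in high dimension

*Fix $\nu_1>\nu_2>0$ and take $\Delta_k=d/2+\nu_k$. For every sufficiently small $\vartheta>0$ and all sufficiently large $d$, the multicritical point with $\mu^2=\vartheta d^{-5}$ has all $B_{kl}>0$ and $\det B<0$.*

By section 3.3, there is then a direct first order transition between Phase-I and Phase-II. The linear problem at large $d$ was treated in [15]. Here we need the quartic term.

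Put $y=z^d=1/(1+X)$ and $M_k=\mu^2Q_k$. From (8), for $\varepsilon\le1$,

$$(1-y)^2\le(1-\varepsilon y)(1-y)\le h\le1-y,\qquad W\le\mu^2.$$

Equations (9) and (10) then give $M_2\ge\nu_2^2$ and $M_1-M_2\ge\nu_1^2-\nu_2^2$. The $M_k$ are also bounded above uniformly in $d$. To see this, use as a trial function $z^{d/2}$ times a fixed function supported in $(\frac14,\frac12)$.

The mode equation has the form (20) for all $X\ge0$, with $b=h/(1-y)\to1$ and $V=(Q_kW-m_k^2)/d^2=\frac14+O(d^{-2})$. Both modes therefore converge to the solution $\psi_0$ of (22) with $q=0$, and both obey (21). Choosing $U_k(1)=0$, we find from (6)

$$\frac{G_k}d\to G_0=-\int_y^1(\partial_y\psi_0)^2dy,\qquad\frac{\mu d}{2M_k}J_k\to J_0=-\int_y^1\frac{\psi_0^2}{y^2}\,dy.$$

Both left sides are uniformly $O(y^{-2/5})$, so dominated convergence applies to the norm

$$\|U\|^2=\frac1d\int_0^1\big[(2\beta h-z^2\phi^2)G^2+y^{-2/d}H^2\big]dy.$$

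For $U_k$ the first term is $O(d)$. The second is of order $d^2$, with $H_k=-J_k+O(\mu d\,y^{-2/5})$.

Next we project off $\Pi$. The constant pair $(1,0)$ has $H=O(\mu)$, and $\|\bar U_k\|=O(d)$. Orthogonality to this pair gives $\int(2\beta h-z^2\phi^2)\bar G_k\,dy=O(1/d)$. The weight tends uniformly to $2(1-y)$, so

$$\mathcal K(\bar U_k)=\frac1d\int_0^1\bar G_k\,dy\to\int_0^1(2y-1)G_0\,dy=\int_0^1y(1-y)(\partial_y\psi_0)^2dy\equiv K_0>0.$$

Orthogonality to $(0,1)$ subtracts the weighted mean of $H_k$. Let $V_0>0$ be the variance of $J_0$ on $(0,1)$. By (16), $C/(1-\kappa)=d^2(1+o(1))$. Formula (17) becomes

$$\frac{B_{kl}}{d^2}=\frac{4V_0}{\vartheta}M_kM_l-K_0^2+o(1).\tag{28}$$

If $\vartheta<4V_0\nu_2^4/K_0^2$, all entries are positive for large $d$. The determinant satisfies

$$\frac{\det B}{d^4}=-\frac{4V_0K_0^2}{\vartheta}(M_1-M_2)^2+o(1)<0,$$

which proves the statement.

## 5 Conclusion and Further Discussions

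Formula (17) controls the back-reacted multi-band model near its multicritical points. Whatever the number of bands, gravity can destabilize only one direction in the space of condensates. At fixed entropy and charge that instability is absent, and any set of orders can coexist. At fixed temperature and chemical potential it is present exactly when $\Xi>1$. Sections 4.2 and 4.3 show that this case occurs. The continuous transitions observed in [3] are therefore not a general property of the minimal model.

These results have three limitations.

- They compare homogeneous solutions close to the normal phase, and do not describe the deeply ordered regime.
- The proofs give no explicit value for the required number of bands or the required dimension.
- For exactly two bands in AdS$_4$ at fixed $(T,\mu)$, we exclude a first order transition near the multicritical point only at weak back reaction. At stronger back reaction that case of the question in [3] is reduced to the linear zero modes through (18), but is not decided.

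## Appendix: Completeness of the Throat Modes

We use the notation of section 4.2. Let $\Theta\in L^2(0,1)$ satisfy $\int_y^1|\Theta|\,dy=O(1-y)$ and $\int_0^1\Theta g_\lambda\,dy=0$ for all $\lambda$. We show that $\Theta=0$. The argument is a linearized version of Bennewitz's proof of the Borg–Marchenko theorem [16].

Put $R=y\int_y^1\Theta\,y^{-2}dy$, so that $R=O((1-y)y^{-1/2})$. Define

$$\mathcal V(u,\tilde u)=R\big[y^2u'\tilde u'+\tfrac12y(u\tilde u)'+\lambda u\tilde u\big].$$

Equation (23) reads $\hat G'=y(y^2u_\lambda'^2+yu_\lambda u_\lambda'+\lambda u_\lambda^2)$. After an integration by parts, the hypothesis becomes

$$\int_0^1\mathcal V(u_\lambda,u_\lambda)\,dy=0.\tag{29}$$

For an arbitrary solution of $Lu=\lambda u$, write

$$\int_0^y\mathcal V(u,u)\,dy=A_0(\sigma u')^2+2A_1u\,\sigma u'+A_2u^2,\tag{30}$$

with coefficients $A_i(y,\lambda)$. We first prove that $A_0$ does not depend on $\lambda$.

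**Growth in $\lambda$.** Fix $y_0\in(0,1)$; constants below may depend on it. Let $w$ be the solution with $w(y_0)=0$ and $\sigma w'(y_0)=1$. Then $A_0(y_0,\lambda)=\int_0^{y_0}\mathcal V(w,w)\,dy$. The quantity $\mathcal E=|\sigma w'|^2+|\lambda|\sigma|w|^2$ satisfies

$$-\mathcal E'\le\Big(\frac{\big|\lambda+|\lambda|\big|}{\sqrt{|\lambda|\sigma}}+\frac{\max(-\sigma',0)}{\sigma}\Big)\mathcal E.$$

Since $\int_0^1\sigma^{-1/2}dy=\pi$, on $(0,y_0)$ we have $\mathcal E=O(e^{2\pi\sqrt{|\lambda|}})$ in general and $\mathcal E=O(1)$ for $\lambda\le0$. Also $|w|=O((1+\ell)\sup\mathcal E^{1/2})$. Hence $A_0$ is entire of order at most $\frac12$, and is $O(1+|\lambda|)$ on the negative axis.

For $\lambda\ge1$, let $u_-(y)=u_\lambda(1-y)$. Let $u_+$ be the multiple of $u_\lambda$ for which $\mathcal G(y,\tilde y)=u_-(y_<)u_+(y_>)$ is the Green function of $\lambda-L$. Then $w=u_+(y_0)u_--u_-(y_0)u_+$. Using (29),

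$$A_0=u_+(y_0)^2\int_0^{y_0}\mathcal V(u_-,u_-)\,dy-2\mathcal G(y_0,y_0)\int_0^{y_0}\mathcal V(u_-,u_+)\,dy-u_-(y_0)^2\int_{y_0}^1\mathcal V(u_+,u_+)\,dy.$$

The function $r=\sigma u_-'/u_-$ obeys $r'=\lambda-r^2/\sigma$ and $r(0)=0$, which gives $0\le r\le\sqrt{\lambda y}$. By symmetry, $|\sigma u_+'/u_+|\le\sqrt{\lambda(1-y)}$. Consequently

$$|A_0|\le\text{const}\cdot\lambda\Big[\int_0^1\frac{\mathcal G(y,y_0)^2}{\sqrt y}\,dy+\mathcal G(y_0,y_0)\int_0^{y_0}\frac{\mathcal G(y,y)}{\sqrt y}\,dy\Big].$$

The bracket is finite at $\lambda=1$. The Green function is the Laplace transform of a positive heat kernel, so it decreases pointwise to zero as $\lambda\to\infty$. Thus $A_0=o(\lambda)$ on the positive axis.

Apply the Phragmén–Lindelöf theorem to $A_0/(\lambda\pm i)$ in the upper and lower half-planes. It gives $A_0=O(1+|\lambda|)$ everywhere. So $A_0$ is affine in $\lambda$, and being $o(\lambda)$ on the positive axis, it is constant.

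**Vanishing of $R$.** Differentiating (30) gives

$$A_0'+\frac{2A_1}\sigma=\frac R{(1-y)^2},\qquad2\lambda A_0+2A_1'+\frac{2A_2}\sigma=\frac R{1-y},\qquad A_2'+2\lambda A_1=\lambda R.$$

By the first equation, $A_1$ is also independent of $\lambda$. Taking $u=1$ in (30) shows that $A_2=0$ at $\lambda=0$. The second equation then gives $R=2(1-y)A_1'$ and $A_2=-\lambda\sigma A_0$. Substituting in the other two,

$$2A_1'=4A_1-(1-2y)A_0,\qquad\sigma A_0'=-2A_1+2yA_1'.\tag{31}$$

At $\lambda=0$ the solutions are $1$ and $\ln[y/(1-y)]$, and (30) shows directly that $A_0,A_1=O(\sqrt y)$.

Let $M(y)$ be the supremum of $|A_0|+|A_1|$ on $(0,y]$. The first equation of (31) gives $A_1=O(yM)$, and the second then gives $A_0=O(yM)$. Hence $M=0$ for small $y$. Uniqueness for the linear system (31) extends this to all of $(0,1)$. Therefore $R=0$ and $\Theta=0$.
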